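\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\KK{\mathbb{K}}
\newcommand\PP{\mathbb{P}}
\newcommand\SF{\mathscr{F}}
\newcommand\cE{\mathcal{E}}
\newcommand\e{\varepsilon}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Means in complete manifolds]{Means in complete manifolds: uniqueness without density, approximation without smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $N$ independent random points in a complete Riemannian manifold $M$ of dimension $d$. Arnaudon and Miclo proved that their $p$-mean is almost surely unique when the laws are absolutely continuous. We show that for a generic metric and $p>1$ it is enough that the laws have no atom, and we determine the atomless laws whose samples have a unique median. For an arbitrary metric it is enough that the laws vanish on Lipschitz hypersurfaces. On the round sphere, for $p>1$ and $N>2d$, it is enough that they vanish on great hyperspheres.

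When $M$ is compact, we prove that simulated annealing finds the $p$-means of any probability measure, with no smoothing and with a polylogarithmic sampling intensity. This settles a conjecture of Arnaudon and Miclo.
\end{abstract}

\maketitle

\section{Introduction}

A $p$-mean of a probability measure on a Riemannian manifold is a point minimizing the integral of the $p$-th power of the distance. For measures carried by a small ball, uniqueness follows from convexity arguments \cite{Kendall,Afsari}. In general it fails: on any compact manifold and for $p>1$, the measures with several $p$-means are dense~\cite{HL}. Random samples behave better. On the circle, a sample of a law without atom has almost surely a unique $2$-mean~\cite{BP}. In higher dimension, uniqueness was obtained for absolutely continuous laws, by Yang~\cite{Yang} for medians in compact manifolds and by Arnaudon and Miclo \cite[Theorem~2.1]{AM} for $p$-means in complete manifolds. See \cite{Cox,GJS,KP} for related results, which also assume a density.

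The first aim of this paper is to close the gap between absolute continuity and absence of atoms. Arguments familiar in optimal transport show that the law only has to vanish on Lipschitz hypersurfaces (Theorem~\ref{T1}). This says nothing about laws of dimension less than $d-1$, and on a round sphere such laws can indeed produce several means. Our main result (Theorem~\ref{T2}) is that this is exceptional. For a generic metric, absence of atoms suffices in every dimension, for all $p>1$ and all sample sizes. For $p=1$ the same theorem gives a necessary and sufficient condition on the atomless law. The metrics used in statistics are not generic, so we also give an explicit condition for analytic metrics and samples of size $N>2d$ (Theorem~\ref{T3}). On spheres and projective spaces, for $p>1$, it only requires that bisectors have measure zero.

Our second aim is to locate the $p$-means of a measure $\nu$ on a compact manifold. In~\cite{AM} this is done on symmetric spaces, by an annealing process which draws points from a smoothed version of $\nu$ with intensity $1+t$ and uses a cost smoothed by the heat kernel. All compact manifolds are covered in~\cite{AM2}, with the same intensity and again a smoothed cost. A simpler process, which jumps along geodesics towards the sample points, is studied in~\cite{AM3}. Its convergence is proved there on the circle when $\nu$ has a H\"older density, and is conjectured on compact manifolds under the same assumption. We prove that both the continuous process and the jump process converge without smoothing, on every compact manifold and for every $\nu$, and that an intensity growing faster than $(\ln t)^{2d+2}$ is enough (Theorem~\ref{T4} and Corollary~\ref{C2}).

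We do not know whether the bound $N>2d$ and the exponent $2d+2$ can be lowered in general.

\section{Uniqueness of $p$-means for laws vanishing on hypersurfaces}\label{S2}

Let $(M,g)$ be smooth, connected and complete, of dimension $d$, with distance $\rho$. Geodesics have unit speed and are defined on $\RR$. The one with initial velocity $u$ is written $\gamma_u$, and $S_yM$ is the unit sphere of $T_yM$. For $p\in[1,\infty)$ and a probability measure $\nu$, let $Q_{p,\nu}$ be the set of minimizers of $H_{p,\nu}=\int\rho^p(\cdot,z)\,\nu(dz)$. For a configuration $x=(x_1,\dots,x_N)\in M^N$ put
$$
F(x)=\min_{y\in M}\sum_{k=1}^N\rho^p(y,x_k).
$$
We call the minimizers the \emph{means} of $x$, and the $x_k$ its \emph{data points}. Let $\Sigma\subset M^N$ be the set of configurations with more than one mean. We write $x_{-i}=(x_k)_{k\ne i}$.

In Sections~\ref{S2} to~\ref{S4}, $X=(X_1,\dots,X_N)$ has independent coordinates with laws $\nu_1,\dots,\nu_N$, and the words ``null'' and ``almost surely'' refer to the law of $X$. We often use the following case of Fubini's theorem: if $\nu_i$ has no atom, an event which leaves only countably many values for $x_i$ once $x_{-i}$ is given is null. A Lipschitz hypersurface is a set which in some chart is the graph of a Lipschitz function of $d-1$ variables (a point if $d=1$).

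\begin{thm}\label{T1}
Assume that $p>1$, or that $N$ is odd, or that $d>1$ and $N>2$. Then $\Sigma$ has Hausdorff dimension at most $Nd-1$. If the $\nu_k$ vanish on Lipschitz hypersurfaces, then $X$ has almost surely a unique mean. For $p>1$ it is enough that one of them does.
\end{thm}

\begin{remark}
The first assertion contains Theorem~2.1 of~\cite{AM}. For $p=2$ it also follows from~\cite{IT}, since $\Sigma$ then lies in the cut locus of the diagonal of $M^N$. The tools of this section are mostly known: see~\cite{Zajicek} for the argument of Lemma~\ref{L1}, and \cite{McCann,KP,LB,Yang} for that of Lemma~\ref{L2}.
\end{remark}

A vector $\xi\in T_aM$ is a supergradient at $a$ of a function $G$ if $G(\exp_av)\le G(a)+\langle\xi,v\rangle+o(|v|)$.

\begin{lemma}\label{L1}
The points where a real function $G$ on a manifold has two different supergradients are covered by countably many Lipschitz hypersurfaces.
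\end{lemma}

\begin{proof}
Work in a chart. For rational vectors $\alpha\ne\alpha'$ and an integer $m$, consider the set of points $a$ such that, whenever $|h|<1/m$,
$$
G(a+h)-G(a)\le\min(\alpha\cdot h,\alpha'\cdot h)+\tfrac14|\alpha-\alpha'||h|.
$$
These sets cover the points in question. If $a$ and $a+h$ lie in one of them and $|h|<1/m$, adding the two inequalities gives $|(\alpha-\alpha')\cdot h|\le\frac12|\alpha-\alpha'||h|$. So the set is locally contained in a Lipschitz graph over $(\alpha-\alpha')^\perp$.
\end{proof}

When $p=1$ we discard the configurations with two equal data points. They form a set of dimension $Nd-d$, which is null for atomless laws.

A \emph{star} of $x$ is a tuple $\sigma=(y,v_1,\dots,v_N)$, where $y$ is a mean of $x$, $v_k\in T_yM$, $\exp_yv_k=x_k$ and $r_k:=|v_k|=\rho(y,x_k)$. Its $k$-th \emph{leg} is the segment $\exp_y([0,1]v_k)$. If $r_k>0$, let $n_k=v_k/r_k\in S_yM$ and $u_k=-\dot\gamma_{n_k}(r_k)\in S_{x_k}M$. These are the inward unit vectors at the two ends of the leg. Define $\xi_k\in T_{x_k}M$ by
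$$
\xi_k=\begin{cases}-pr_k^{p-1}u_k&\text{if }r_k>0,\\
0&\text{if }r_k=0,\ p>1,\\
-\sum_{l\ne k}n_l&\text{if }r_k=0,\ p=1.\end{cases}
$$

\begin{lemma}\label{L2}
The vector $(\xi_1,\dots,\xi_N)$ is a supergradient of $F$ at $x$, and $|\xi_k|\le1$ if $p=1$. If $p>1$, or if $y$ is not a data point, then
\begin{equation}\label{bal}
\sum_{k:\,r_k>0}r_k^{p-1}n_k=0 .
\end{equation}
In these cases $y$ is joined to each $x_i$ by a unique minimal segment, and $r_i^{p-1}n_i$ is determined by $y$ and $x_{-i}$. For $p>1$, so is $x_i$.
\end{lemma}

\begin{proof}
By the first variation formula, $(-n_k,-u_k)$ is a supergradient of $\rho$ at $(y,x_k)$ when $r_k>0$. To bound $F$ from above near $x$, use the point $y$, or the $k$-th point of the new configuration if $p=1$ and $y=x_k$. This gives the first claim. A supergradient at a minimum vanishes, whence~\eqref{bal}. If $p=1$ and $y=x_k$, minimality gives $|v|+\langle\xi_k,v\rangle\ge0$ for all $v$, so $|\xi_k|\le1$. The last assertions hold because~\eqref{bal} is valid for every choice of the legs.
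\end{proof}

In particular, if $p>1$ and $i\ne k$, at most one value of $x_i$ makes $x_k$ a mean when $x_{-i}$ is given. So if $p>1$ and two of the laws have no atom,
\begin{equation}\label{nodata}
\text{almost surely no mean is a data point.}
\end{equation}

The set of triples $(x,\sigma,\sigma')$, where $\sigma,\sigma'$ are stars of $x$ with centres $y\ne z$, is $\sigma$-compact. Hence we can choose $\sigma,\sigma'$ as Borel functions of $x\in\Sigma$. Quantities attached to $\sigma'$ carry a prime. If $p=1$ and both $y$ and $z$ are data points, we take the same leg between $y$ and $z$ in the two stars. Put
$$
D=D(x)=\{k:\ \xi_k\ne\xi_k'\}.
$$
For $p>1$ the vector $\xi_k$ determines $y$, so $D=\{1,\dots,N\}$. For $p=1$, call $k$ \emph{aligned} if $k\notin D$ and $x_k\notin\{y,z\}$.

\begin{lemma}\label{L3}
Let $p=1$ and $x\in\Sigma$.

\textup{(a)} If $k$ is aligned, there is a unique minimal segment from $y$ to $z$. Both $k$-th legs run along the geodesic $\Gamma$ extending it, and $\Gamma$ also extends the unique minimal segment from $x_k$ to the nearer of $y$ and $z$.

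\textup{(b)} Suppose that $N\ge3$ and that every $k$ with $x_k\notin\{y,z\}$ is aligned. Then two data points are joined by a unique minimal segment whose extension contains all the others. This event is null if the laws vanish on geodesics. If moreover $D=\emptyset$, then $N$ is even.
\end{lemma}

\begin{proof}
If $k$ is aligned then $u_k=u_k'$, so one of the two $k$-th legs contains the other. A proper subarc of a minimal segment is the only minimal segment between its ends. This proves~(a).

In (b) at least one index is aligned, so $\Gamma$ is defined and all legs run along it. Each data point is the end of a minimal arc of $\Gamma$ which either starts at $y$ and contains $z$, or starts at $z$ and contains $y$. Two data points are of the same kind, and the arc between them is a proper subarc of a minimal one. This gives the first assertion, and the second follows by conditioning on these two points. Finally let $D=\emptyset$. The $n_k$ are equal up to sign. If $y$ is not a data point, $N$ is even by~\eqref{bal}. If $y=x_i$, the sum of the $N-1$ vectors $n_k$ is the unit vector $-\xi_i'$, so $N-1$ is odd.
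\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We may assume $N\ge2$. Lemma~\ref{L1} applied to $F$ shows that $\{D\ne\emptyset\}$ has dimension at most $Nd-1$. Applied to $x_i\mapsto F(x)$, it shows that $\{i\in D\}$ is null if $\nu_i$ vanishes on Lipschitz hypersurfaces. This settles the case $p>1$ and, by Lemma~\ref{L3}, the case of odd $N$. In the remaining case, the configurations lying on a geodesic form the smooth image of a manifold of dimension $2d+N-2\le Nd-1$. Since $d>1$, the laws vanish on geodesics, and Lemma~\ref{L3}(b) applies.
\end{proof}

\begin{remark}\label{R1}
Let $p>1$, $d\ge2$, and let $\nu$ be the uniform law on the equator of the sphere $S^d$. By antipodal symmetry $H_{1,\nu}\equiv\pi/2$, so by Jensen's inequality $Q_{p,\nu}$ consists of the two poles. By the uniform law of large numbers, with probability tending to $1$ the means of a large sample lie off the equator. They then come in mirror pairs. Thus a law of dimension $d-1$ can give several means. The same argument applies to the uniform law on a great circle.
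\end{remark}

\section{Uniqueness of $p$-means for atomless laws and generic metrics}\label{S3}

Let $\SF$ be the separable Fr\'echet space of smooth functions on $M$ which tend to $0$ at infinity with all their covariant derivatives. For compact $M$ this is $C^\infty(M)$. The metrics $e^{2f}g$, $f\in\SF$, are complete.

\begin{thm}\label{T2}
There is a dense $G_\delta$ set $\mathscr R\subset\SF$ with the following property. Endow $M$ with a metric $e^{2f}g$, $f\in\mathscr R$. Then for all $p$, $N$ and all atomless laws $\nu_1,\dots,\nu_N$, the mean of $X$ is almost surely unique in each of the cases
\begin{enumerate}
\item[(i)] $p>1$ (here it is enough that two of the laws have no atom);
\item[(ii)] $p=1$ and $N$ is odd;
\item[(iii)] $p=1$, $N\ge4$ is even, and the laws vanish on geodesics.
\end{enumerate}
For a sample of a single atomless law, these are the only cases where the mean is almost surely unique.
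\end{thm}

\begin{remark}
The set $\mathscr R$ does not depend on the laws. All metrics on the circle are isometric up to scale, so (i) contains the result of~\cite{BP}. Genericity is needed by Remark~\ref{R1}. Some assumption on atoms is needed for every metric on a compact manifold, since two points joined by two minimal segments have two midpoints.
\end{remark}

The idea is that, for a generic metric, $m$ points satisfy at most $O(m)$ independent ties between means, whereas an event of positive probability would produce of order $m^2$ ties. Independence is measured by the variation of $F$ with the metric. To a star $\sigma$ we attach the measure
$$
\ell_\sigma(\psi)=\sum_{k=1}^Nr_k^p\int_0^1\psi(\exp_y sv_k)\,ds ,
$$
which is the sum of the length measures of the legs, with weights $r_k^{p-1}$. The following dimension count is in the spirit of the genericity theorems of Ma\~n\'e~\cite{Mane} and Bernard and Contreras~\cite{BC} for minimizing measures.

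\begin{prop}\label{P1}
There is a dense $G_\delta$ set $\mathscr R\subset\SF$ such that the following holds for the metric $e^{2f}g$, $f\in\mathscr R$. For all $p,N,m$ and $w\in M^m$, the measures $\ell_\sigma-\ell_{\sigma'}$, where $\sigma$ and $\sigma'$ are two stars of a common configuration in $\{w_1,\dots,w_m\}^N$, span a space of dimension at most $md+1$.
\end{prop}

\begin{proof}
Write $F(f,p,x)$ for the function $F$ in the metric $e^{2f}g$. It is continuous, and locally Lipschitz in $(p,x)$, uniformly for $\|f\|_\infty$ bounded. Let $\sigma$ be a star for $(f,p,x)$ and $\|\psi\|_\infty\le1$. Measuring its legs in the metric $e^{2(f+\psi)}g$ gives
\begin{equation}\label{var}
F(f+\psi,p,x)\le F(f,p,x)+p\,\ell_\sigma(\psi)+C\|\psi\|_\infty^2,
\end{equation}
where $C$ is uniform when $\|f\|_\infty$, $p$ and $x$ stay bounded.

Fix $m$, $N$, put $q=md+2$, and fix $q$ maps from $\{1,\dots,N\}$ to $\{1,\dots,m\}$. They associate with $w\in M^m$ configurations $x^1,\dots,x^q$. There are countably many such choices. Let $Z$ be the set of $(f,p,w,\sigma_1,\sigma_1',\dots,\sigma_q,\sigma_q')$ such that $\sigma_l,\sigma_l'$ are stars for $(f,p,x^l)$. It is closed in $\SF\times[1,\infty)\times M^m\times(TM)^{2qN}$. Let $Z'\subset Z$ be the set where the $q$ measures $\ell_{\sigma_l}-\ell_{\sigma_l'}$ are linearly independent. By the theorems of Lindel\"of and Baire, it suffices to show that each point of $Z'$ has a neighbourhood in $Z$ whose projection to $\SF$ is closed with empty interior.

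At the given point, choose $\phi_1,\dots,\phi_q\in C_c^\infty(M)$ such that the vectors
$$
a_l=(p\,\ell_{\sigma_l}(\phi_j))_{j\le q},\qquad a_l'=(p\,\ell_{\sigma_l'}(\phi_j))_{j\le q}
$$
differ by the $l$-th basis vector of $\RR^q$. Take for neighbourhood the intersection of $Z$ with the product of a closed, uniformly bounded neighbourhood in $\SF$ and a compact neighbourhood in the other variables. Choose it so small that the entries of these vectors stay within $1/(4q)$ of their values at the given point. Its projection $E\subset\SF$ is closed.

Let $f\in\SF$. Suppose that $f+\sum t_j\phi_j$ and $f+\sum\tilde t_j\phi_j$ lie in $E$, with $t,\tilde t$ small. Lift them to the neighbourhood, and let $\Delta$ be the distance between the components $(p,w)$ of the two lifts. Let $F_l,\tilde F_l$ be the two values of $F$ at the $l$-th configuration. With $h=\tilde t-t$ and $|h|=\max|h_j|$, inequality~\eqref{var} for $\sigma_l$ and $\sigma_l'$ gives
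$$
\tilde F_l-F_l\le\min(a_l\cdot h,a_l'\cdot h)+\tfrac14|h|+C|h|^2+C\Delta .
$$
Exchanging $t$ and $\tilde t$ and adding, we get $|h_l|\le\frac12|h|+2C|h|^2+2C\Delta$ for all $l$. Hence $|h|\le8C\Delta$. So the small $t$ with $f+\sum t_j\phi_j\in E$ form a Lipschitz image of a subset of $[1,\infty)\times M^m$. As $md+1<q$, they have Lebesgue measure $0$ in $\RR^q$, and $f$ is not interior to $E$.
\end{proof}

From now on the metric is one of those given by Proposition~\ref{P1}. For $x\in\Sigma$ put $\omega=\omega(x)=\ell_\sigma-\ell_{\sigma'}$, with the stars chosen in Section~\ref{S2}. For a unit tangent vector $u$ let
$$
\partial\omega(u)=\lim_{s\downarrow0}\frac{\omega(\gamma_u((0,s)))-\omega(\gamma_u((-s,0)))}{s}.
$$
This is linear in $\omega$. Writing $[u]=1_{\{u\}}-1_{\{-u\}}$, we have
\begin{equation}\label{jump}
\partial\omega=\sum_{r_k>0}r_k^{p-1}\bigl([n_k]+[u_k]\bigr)-\sum_{r_k'>0}(r_k')^{p-1}\bigl([n_k']+[u_k']\bigr).
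\end{equation}

Let $\zeta$ be a Borel map defined on a Borel subset of $\Sigma$. We say that $\zeta$ is \emph{$i$-frozen} at $x$ if, when $x_i$ is drawn again from $\nu_i$, it keeps the value $\zeta(x)$ with positive probability. Given $x_{-i}$, there are only countably many $i$-frozen values. If a tangent vector is $i$-frozen, so is its base point. If $\nu_i$ has no atom, then almost surely a vector $\zeta$ based at $x_i$ is not $i$-frozen.

\begin{lemma}\label{L4}
\textup{(a)} Let $\zeta$ be one of the maps $n_k,u_k,n_k',u_k'$. Almost surely, if $\partial\omega(\zeta)\ne0$, then $\zeta$ is $i$-frozen for all indices $i$ but at most one.

\textup{(b)} Let $\nu_i$ have no atom. Suppose that on some event in $\Sigma$ we have $x_i=\gamma(s)$ and $\langle\xi_i-\xi_i',\dot\gamma(s)\rangle\ne0$, for some $s$ and some geodesic $\gamma$ from a countable family depending only on $x_{-i}$. Then the event is null.
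\end{lemma}

\begin{proof}
(a) Otherwise there are $i\ne j$ and an event of positive probability on which $\partial\omega(\zeta)\ne0$ and $\zeta$ is neither $i$-frozen nor $j$-frozen. Fix the other coordinates so that its slice $E\subset M^2$ has measure $c>0$ for $\nu_i\otimes\nu_j$. Draw $a_1,\dots,a_m$ from $\nu_i$ and $b_1,\dots,b_m$ from $\nu_j$, independently. Let $I$ be the set of pairs $(k,l)$ with $(a_k,b_l)\in E$, and write $\zeta_{kl}$, $\omega_{kl}$ for the corresponding values.

Let $k\ne k'$ and condition on all variables but $a_k$. The finite support of $\partial\omega_{k'l'}$ is then known. Since $\zeta$ is not $i$-frozen on $E$, the probability that $(k,l)\in I$ and that $\zeta_{kl}$ lies in this support is $0$. If $l\ne l'$, argue with $b_l$. So the matrix $(\partial\omega_{k'l'}(\zeta_{kl}))$, indexed by $I\times I$, is almost surely diagonal with nonzero diagonal entries. The $\omega_{kl}$ are therefore linearly independent, and $|I|\le(2m+N)d+1$ by Proposition~\ref{P1}. But $|I|$ has expectation $cm^2$, which is a contradiction for large $m$.

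(b) The function of one variable $F(x_1,\dots,\gamma(\cdot),\dots,x_N)$ has two supergradients at $s$. By Lemma~\ref{L1} this leaves countably many values for $x_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We work on $\Sigma$ and discard null events as we go.

\emph{Case} (i). Let $\nu_1,\nu_2$ have no atom. Then $x_2$ differs from the other data points, and $y,z$ are not data points by~\eqref{nodata}. By Lemma~\ref{L2}, $y$ is neither $1$-frozen nor $2$-frozen. The same is then true of $n_2$, and Lemma~\ref{L4}(a) gives $\partial\omega(n_2)=0$.

On $S_{x_2}M$ we have $\partial\omega=r_2^{p-1}[u_2]-(r_2')^{p-1}[u_2']$. This is nonzero at $u_2$, because $(r_2,u_2)\ne(r_2',u_2')$. As $u_2$ is not $2$-frozen, it is $1$-frozen. So $\gamma=\gamma_{u_2}$ belongs to a countable family depending only on $x_{-1}$, and $y=\gamma(r_2)$.

Let $I=\{l:\ n_l=\pm n_2\}$. For $l\in I$ the $l$-th leg is the arc of $\gamma$ between the parameters $r_2$ and some $s_l$, with $\gamma(s_l)=x_l$. The equality $\partial\omega(n_2)=0$ reads
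\begin{equation}\label{line}
\sum_{l\in I}\sgn(s_l-r_2)\,|s_l-r_2|^{p-1}=0 .
\end{equation}
Suppose that $1\notin I$. Given $x_{-1}$, there are countably many choices for $\gamma$, $I$ and the $s_l$. The left side of~\eqref{line} is strictly decreasing in $r_2$, so each choice determines $y$, and then $x_1$ by Lemma~\ref{L2}. This event is null.

Hence $x_1=\gamma(s)$ and $u_1=\pm\dot\gamma(s)$ for some $s$. By the same argument for $\sigma'$, we have $x_1=\gamma'(s')$ and $u_1'=\pm\dot\gamma'(s')$, where $\gamma'$ is in a countable family depending only on $x_{-1}$. The pairs $(s,s')$ at which two geodesics meet without being tangent are isolated, hence countable. So almost surely $u_1'=\pm u_1$. Then $\xi_1-\xi_1'$ is a nonzero multiple of $\dot\gamma(s)$, and $\Sigma$ is null by Lemma~\ref{L4}(b).

\emph{Two facts for $p=1$.} Let $N\ge3$ and let all the laws have no atom. The first fact is that almost surely
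\begin{equation}\label{F1}
k\in D\text{ and }x_k\ne y\quad\Longrightarrow\quad n_k\text{ is not $k$-frozen.}
\end{equation}
Indeed $\gamma_{n_k}$ passes through $x_k$ with unit velocity $\xi_k$. Since $|\xi_k'|\le1$ and $\xi_k'\ne\xi_k$, we have $\langle\xi_k-\xi_k',\xi_k\rangle>0$, and Lemma~\ref{L4}(b) applies. The second fact is that almost surely
\begin{equation}\label{F2}
y\text{ is not a data point}\quad\Longrightarrow\quad\sum_{k=1}^N[n_k]=0 .
\end{equation}
If $|D|\le1$, some index is aligned, and all legs of $\sigma$ but at most one run along $\Gamma$. By~\eqref{bal} they all do, and there are as many in each direction. Now let $|D|\ge2$. For $k\in D$ the point $y$ is not $k$-frozen, by~\eqref{F1} and because $y$ and $x_{-k}$ determine $n_k$. So no $n_l$ is $k$-frozen for $k\in D$, and Lemma~\ref{L4}(a) gives $\partial\omega(n_l)=0$ for all $l$. By~\eqref{jump} this is~\eqref{F2}. Both facts also hold for $\sigma'$.

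\emph{Case} (ii). We may assume $N\ge3$. As $N$ is odd, \eqref{F2} shows that $y$ and $z$ are data points, say $y=x_1$ and $z=x_2$. Our choice of stars gives $u_1'=n_2$, so $\partial\omega=\sum_{k\ge3}[n_k]$ on $S_yM$. Let $k\ge3$ satisfy $\partial\omega(n_k)\ne0$. Such an index exists because $N-2$ is odd. The vector $n_k$ is based at $x_1$, so it is not $1$-frozen, and therefore it is $k$-frozen. By~\eqref{F1}, $k$ is aligned, and $n_k=\pm n_2$.

It follows that the $n_l$ different from $\pm n_2$ cancel in pairs. So $\xi_1=-\sum_{l\ge2}n_l$ is an even multiple of $n_2$, and $|\xi_1|\le1$ forces $\xi_1=0$. By symmetry $\xi_2'=0$. Thus $\xi_1-\xi_1'$ and $\xi_2-\xi_2'$ are unit vectors tangent to $\Gamma$. By Lemma~\ref{L3}(a), $\Gamma$ is determined by $(x_k,x_2)$ or by $(x_k,x_1)$. Lemma~\ref{L4}(b), with $i=1$ or $i=2$ respectively, shows that $\Sigma$ is null.

\emph{Case} (iii). By Lemma~\ref{L3}(b) there is $k\in D$ with $x_k\notin\{y,z\}$. Then $u_k\ne u_k'$ and $\partial\omega(u_k)\ne0$, so $u_k$ is $i$-frozen for all $i\ne k$. Since the laws vanish on geodesics, $\gamma_{u_k}$ contains no data point other than $x_k$. Hence $y$ is not a data point and $n_l\ne\pm n_k$ for $l\ne k$. This contradicts~\eqref{F2}.

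\emph{Necessity.} Let $p=1$ and let $N$ be even. If distinct data points lie on a minimal segment, every point between the two middle ones is a mean: pair the data points from the outside in and use the triangle inequality. This happens almost surely if $N=2$. It happens with positive probability if the common law charges a geodesic, because it then charges a minimal segment.
\end{proof}

\begin{cor}
For the metrics of Theorem~\ref{T2}, let $p>1$ and let $(X_n)_{n\ge1}$ be independent with atomless laws. Almost surely, $(X_1,\dots,X_n)$ has a unique $p$-mean for every $n$.
\end{cor}

\section{Uniqueness of $p$-means in analytic manifolds, spheres and projective spaces}\label{S4}

For $y\ne z$ in $M$ and $\tau\in\RR$ put
$$
\mathcal B(y,z,\tau)=\{a\in M:\ \rho^p(a,y)-\rho^p(a,z)=\tau\}.
$$
The sets $\mathcal B(y,z,0)$ are the bisectors. On a sphere they are the great hyperspheres.

\begin{thm}\label{T3}
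Let $N>2d$. The mean of $X$ is almost surely unique in each of the cases
\begin{enumerate}
\item[(i)] $(M,g)$ is real analytic, $p\ge1$, and the laws vanish on all the $\mathcal B(y,z,\tau)$;
\item[(ii)] $M$ is a sphere or a real or complex projective space with its standard metric, $p>1$, and the laws vanish on bisectors.
\end{enumerate}
\end{thm}

\begin{remark}
On the circle, the condition in (ii) is the absence of atoms. On $S^d$ it cannot be omitted, by Remark~\ref{R1}. It is met for instance by every atomless law on an analytic arc which spans $\RR^{d+1}$. Case (ii) includes the rotation group $SO(3)$ and the planar shape spaces.
\end{remark}

We use the structure $\RR_{\mathrm{an},\exp}$, which is o-minimal and has analytic cell decomposition~\cite{vdDM}. This means that the domain of a definable map is a finite union of definable analytic submanifolds, called cells, on which the map is analytic. We also use definable choice and the formula for the dimension of fibres~\cite{vdD}. For (ii) we need Ax's theorem~\cite{Ax}: if complex valued analytic functions $f_1,\dots,f_m$ on an interval are linearly independent over $\mathbb Q$ modulo constants, then $\CC(f_1,\dots,f_m,e^{f_1},\dots,e^{f_m})$ has transcendence degree at least $m+1$ over $\CC$.

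\begin{proof}[Proof of Theorem~\ref{T3}]
Suppose that $\Sigma$ is not null. By the Grauert--Morrey theorem, $M$ is a closed analytic submanifold of a Euclidean space. Restrict the laws to a Euclidean ball so large that $\Sigma$ keeps positive measure. The means then stay in a bounded set. The formula $\rho(a,y)=\min\{|v|:\exp_yv=a\}$ shows that $\rho$ is definable on bounded sets. So $F$ and $\Sigma$ are definable, and there is a definable choice $\Phi(x)=(y,z)$ of two different means of $x\in\Sigma$.

Each $\nu_k$ is a countable sum of measures carried by a cell and vanishing on definable sets of smaller dimension. To see this, remove successively, for $j=0,\dots,d$, a countable union of $j$-dimensional cells of maximal mass. So we may assume that each $\nu_k$ is of this kind, with cell $S_k$. The product measure then vanishes on definable subsets of $S=\prod S_k$ of dimension less than $\dim S$. This follows by induction from Fubini's theorem, because the $x_{-1}$ over which such a set has a fibre of dimension $\dim S_1$ form a definable set of less than full dimension.

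We can therefore find a set $W\subset\Sigma$, open in $S$, on which $F$ and $\Phi$ are analytic and $\Phi$ has constant rank, and a point $x^0\in W$ with each $x_k^0$ in the support of $\nu_k$. We can also keep $x^0$ out of any given null set.

The $N$ spaces $V_k=d\Phi(T_{x_k^0}S_k)$ lie in a space of dimension $2d<N$. So $V_i\subset\sum_{k<i}V_k$ for some $i$. If $\mathcal V$ is the submanifold parametrized by $\Phi$ near $x^0$, then $x\mapsto(\Phi(x),x_i)$ is a submersion to $\mathcal V\times S_i$ at $x^0$. Its image contains an open neighbourhood $\mathcal V'\times S_i'$ of $(\Phi(x^0),x^0_i)$, with $S_i'$ connected.

Let $(y,z)\in\mathcal V'$ and $a\in S_i'$. Choose $x\in W$ with $\Phi(x)=(y,z)$ and $x_i=a$. Up to additive constants, both $\rho^p(\cdot,y)$ and $\rho^p(\cdot,z)$ touch from above at $a$ the analytic function $x_i\mapsto F(x)$ on $S_i$. So these two locally Lipschitz functions on $S_i'$ have the same differential wherever both are differentiable. Their difference is therefore constant:
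\begin{equation}\label{level}
S_i'\subset\mathcal B(y,z,\tau(y,z))\qquad\text{for all }(y,z)\in\mathcal V'.
\end{equation}
Since $\nu_i(S_i')>0$, this proves (i).

In case (ii), \eqref{level} forces $\tau\ne0$. Every point lies on a bisector, so the laws have no atom and $\dim S_i\ge1$. By~\eqref{nodata} we may assume that no mean of $x^0$ is a data point. Represent the points of $M$ by unit vectors, or by orthogonal projectors of rank one. With the usual normalization, $\cos\rho$, respectively $\cos^2\rho$, is then a bilinear function of the two points.

Take an embedded analytic arc $a(s)$ in $S_i'$ with $a(0)=x_i^0$. Let $(y(w),z(w))$ be the value of $\Phi$ when $x_i^0$ is replaced by $a(w)$, and put
$$
\alpha(s,w)=\rho(a(s),y(w)),\qquad\chi(s,w)=\rho(a(s),z(w)).
$$
At the origin these are positive, and they are less than the diameter because the legs are unique. So they are analytic near the origin, and $\alpha^p-\chi^p=\tau(w)\ne0$. By Lemma~\ref{L2}, $y(w)$ is not a mean of the configuration with parameter $s\ne w$. Adding two such strict inequalities gives
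$$
\alpha^p(s,s)+\alpha^p(w,w)<\alpha^p(s,w)+\alpha^p(w,s).
$$
Hence $\alpha$ depends on both variables. By analyticity there is a rectangle $I\times I'$ where neither $\partial_s\alpha$ nor $\partial_w\alpha$ vanishes. In the rest of the proof a prime on a function denotes $\partial_s$. On the rectangle,
\begin{equation}\label{ratio}
\alpha^{p-1}\alpha'=\chi^{p-1}\chi'\qquad\text{and}\qquad(\chi/\alpha)'\ne0,
\end{equation}
the latter because $(\chi/\alpha)^p=1-\tau\alpha^{-p}$.

Let $\KK$ be the field of meromorphic functions on $I$ which are algebraic over the field generated by $\CC$ and the coordinates of $a,a',a'',a'''$. It has finite transcendence degree. Fix $w\in I'$. The functions $e^{\mathrm i\alpha}$ and $e^{\mathrm i\chi}$ are algebraic over $\CC(a)$, so the first three derivatives of $\alpha$ and $\chi$ lie in $\KK$. We claim that $\alpha,\chi\in\KK$. By~\eqref{ratio},
$$
h:=\frac{\alpha'}\alpha-\frac{\chi'}\chi=\frac1{p-1}\Bigl(\frac{\chi''}{\chi'}-\frac{\alpha''}{\alpha'}\Bigr)
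$$
does not vanish. The functions $h_1=\alpha'/h$, $h_2=\chi'/h$ and their first derivatives lie in $\KK$. With $\psi=\alpha-h_1$, the definition of $h$ becomes $\psi\,(\chi+h_2)=-h_1h_2\ne0$. Dividing by $\psi$ and differentiating, we obtain
$$
(\chi'+h_2')\,\psi^2+(h_1h_2)'\,\psi-h_1h_2\,\psi'=0 ,
$$
where $\psi'=\alpha'-h_1'\in\KK$. Either $\psi$ is constant, or this is a nontrivial equation for $\psi$ over $\KK$. In both cases $\psi\in\KK$, and the claim follows.

By Ax's theorem, the functions $\alpha(\cdot,w)$ and $\chi(\cdot,w)$, $w\in I'$, span modulo constants a finite dimensional space over $\mathbb Q$. This space is countable. So for fixed $s$ the continuous functions $\alpha'(s,\cdot)$ and $\chi'(s,\cdot)$ take countably many values, and are constant. By~\eqref{ratio}, $\chi/\alpha$ does not depend on $w$. It is then equal to $\partial_w\chi/\partial_w\alpha$, which does not depend on $s$. This contradicts~\eqref{ratio}.
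\end{proof}

\section{Finding the minimizers of Lipschitz functionals with simulated annealing}\label{S5}

From now on $M$ is compact and $\nu$ is an arbitrary probability measure on $M$. Let $\kappa$ be continuous on $M\times M$ and $K$-Lipschitz in its first variable. Choose a Borel map $b(\theta,y)\in T_\theta M$ with $|b|\le K$, such that for each $y$ we have $b(\cdot,y)=-\grad\kappa(\cdot,y)$ almost everywhere. Put
$$
U(\theta)=\int_M\kappa(\theta,y)\,\nu(dy),\qquad
\mu_\beta(d\theta)=Z_\beta^{-1}e^{-2\beta U(\theta)}\,d\theta,
$$
where $Z_\beta$ normalizes the measure. As in~\cite{AM}, let
$$
c(U)=2\sup_{\theta,\theta'}\,\inf_\phi\Bigl(\max U\circ\phi-U(\theta)-U(\theta')+\min U\Bigr),
$$
the infimum being over continuous paths from $\theta$ to $\theta'$. Holley, Kusuoka and Stroock~\cite{HKS} proved that, as $\beta\to\infty$, the spectral gap of $\frac12\Delta-\beta\grad U$ in $L^2(\mu_\beta)$ is
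\begin{equation}\label{gap}
e^{-\beta(c(U)+o(1))}.
\end{equation}
Their result for smooth $U$ extends to our $U$ by uniform approximation. Indeed a change of $U$ by at most $\e$ changes $c(U)$ by $O(\e)$ and the gap by a factor $e^{O(\beta\e)}$.

Given an inverse temperature $\beta_t$ and a sampling intensity $\lambda_t$, we consider two processes. The first is that of \cite[Section~3]{AM}. It is a pair $(\Theta_t,Y_t)$, defined in law by Girsanov's theorem, with generator
\begin{equation}\label{LC}
L_tf=\tfrac12\Delta_\theta f+\beta_t\langle b,\nabla_\theta f\rangle+\lambda_t(\Pi f-f),\qquad\Pi f(\theta)=\int f(\theta,y)\,\nu(dy).
\end{equation}
The second is the process $\Theta_t$ of~\cite{AM3}, with generator
\begin{equation}\label{LJ}
L_tf(\theta)=\tfrac12\Delta f(\theta)+\lambda_t\int\Bigl(f\bigl(\exp_\theta(\beta_t\lambda_t^{-1}b(\theta,y))\bigr)-f(\theta)\Bigr)\nu(dy).
\end{equation}
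In both cases $m_t$ is the law of $\Theta_t$.

\begin{thm}\label{T4}
Let $\beta_t=k^{-1}\ln(1+t)$ with $k>c(U)$. Let $\lambda$ be positive and $C^1$, with
$$
\lambda_t'/\lambda_t=O(1/t)\qquad\text{and}\qquad\lambda_t/(\ln t)^{2d+2}\to\infty .
$$
Then for both processes and every $\alpha<1-c(U)/k$, uniformly in the initial law,
$$
\|m_t-\mu_{\beta_t}\|_{\mathrm{TV}}=O\bigl((\ln t)^{d+1}\lambda_t^{-1/2}+t^{-\alpha}\bigr).
$$
\end{thm}

The proofs in \cite{AM,AM2,AM3} need the sampling error to be small compared with the gap~\eqref{gap}, which forces $\lambda_t$ to grow like a power of $t$ when $c(U)>0$. We keep their scheme of following instantaneous invariant measures, but we use the exact ones in place of the Gibbs measures. They are controlled by estimate~\eqref{E3} below, which does not involve the gap.

Fix $a\in(c(U)/k,1)$ and a large time $t$. Constants $C$ do not depend on $t$. Put
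$$
\beta=\beta_t,\qquad\e=\beta\lambda_t^{-1/2},\qquad\delta=\e+t^{a-1},\qquad\eta=\beta^d\delta,\qquad J=\lfloor t^a\rfloor .
$$
Then $\eta\to0$, and it suffices to prove that $\|m_t-\mu_\beta\|_{\mathrm{TV}}\le C\eta$. For $0\le j\le J$ let $P_j$ be the transition kernel from time $t-j\beta^{-2}$ to time $t-(j-1)\beta^{-2}$.

We multiply both the metric and time by $\beta^2$, so that each $P_j$ covers a unit time. Until the end of the section $\rho$, $\nabla$, $\Delta$ refer to the new metric, and $b$ stands for $b/\beta$, which still has norm at most $K$. The generators keep their form, with $\beta_s$ and $\lambda_s$ replaced by coefficients
$$
\hat\beta_s=1+O(t^{a-1}),\qquad\hat\lambda_s=\e^{-2}\bigl(1+O(t^{a-1})\bigr),
$$
which change by a factor $1+O(1/t)$ in unit time. The logarithm of the density of $\mu_\beta$ is $2K$-Lipschitz. Balls of radius $r$ have volume at most $Cr^d$, and unit balls have volume at least $1/C$.

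For~\eqref{LC} a state is a pair $z=(\theta,y)$, and $\mu=\mu_\beta\otimes\nu$. For~\eqref{LJ} we put $z=\theta$, $\mu=\mu_\beta$ and $\Pi=I$. Distances and balls refer to the component $\theta$ only. The operator $L^0=\frac12\Delta+\langle\int b\,d\nu,\nabla\rangle$ is symmetric in $L^2(\mu_\beta)$, so the kernel $R=e^{L^0}\Pi$ is reversible for $\mu$. For a signed kernel $\Xi$ define the submultiplicative norm
$$
|\Xi|_*=\sup_z\int e^{(4K+4)\rho(z,z')}\,|\Xi|(z,dz').
$$

\begin{lemma}\label{L5}
We have $|e^{sL^0}\Pi|_*\le C$ for $s\le2$, and
$$
|P_j-R|_*\le C\delta,\qquad|P_j-P_{j-1}|_*\le C/t .
$$
\end{lemma}

\begin{proof}
The heat kernel of a compact manifold satisfies
$$
|\nabla^i_\theta p_h(\theta,\theta')|\le Ch^{-(d+i)/2}e^{-\rho^2(\theta,\theta')/(Ch)}\qquad(h\le1,\ i\le2),
$$
by the Gaussian upper bound and~\cite{Hsu}. These bounds are invariant under our scaling. Let $W_s$ be the drift term of~\eqref{LC} or the jump term of~\eqref{LJ}. The latter can be written
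\begin{equation}\label{W}
W_sf(\theta)=\hat\lambda_s\int\!\!\int_0^{\hat\beta_s/\hat\lambda_s}\frac d{d\tau}f\bigl(\exp_\theta\tau b(\theta,y)\bigr)\,d\tau\,\nu(dy).
\end{equation}
The rest of the generator has transition kernels
$$
S_{r,s}=e^{h\Delta/2}\Bigl(\Pi+e^{-\int_r^s\hat\lambda}(I-\Pi)\Bigr),\qquad h=s-r .
$$
The heat kernel bounds give $|S_{r,s}|_*\le C$ and $|W_rS_{r,s}|_*\le Ch^{-1/2}$. Identify the time interval of $P_j$ with $[0,1]$. It\^o's formula applied to $S_{r,s}f$ gives Duhamel's formula, and by iteration
\begin{equation}\label{Dyson}
P_j=\sum_{m\ge0}\int_{0<s_1<\dots<s_m<1}S_{0,s_1}(W_{s_1}S_{s_1,s_2})\cdots(W_{s_m}S_{s_m,1})\,ds .
\end{equation}
The $m$-th term has norm at most $C^{m+1}/\Gamma(1+m/2)$.

The kernel $R$ has the same expansion, with $S$ replaced by $S^0=e^{h\Delta/2}\Pi$ and $W$ by $W^0$. Here $W^0=\langle b,\nabla\rangle$ for~\eqref{LC} and $W^0=\langle\int b\,d\nu,\nabla\rangle$ for~\eqref{LJ}. This expansion on $[0,s]$, $s\le1$, and submultiplicativity give the first bound. Moreover
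$$
|S-S^0|_*\le C\e h^{-1/2},\qquad
|WS-W^0S^0|_*\le Ch^{-1/2}\bigl(t^{a-1}+\min(1,\e^2/h)\bigr).
$$
For~\eqref{LC} this follows from $e^{-\int\hat\lambda}\le C\min(1,\e^2/h)$. For~\eqref{LJ} it follows from~\eqref{W} and the bound on $\nabla^2p_h$, since the jumps have length $O(\e^2)$. The last bound has integral $O(\delta)$ over $h\in[0,1]$. Replacing the factors of~\eqref{Dyson} one at a time therefore changes the $m$-th term by at most $\delta\,C^{m+1}/\Gamma((m+1)/2)$, which is summable. Finally, a shift of time by one unit changes $S$ by $O(1/t)$ and $WS$ by $O(h^{-1/2}/t)$. The third bound follows in the same way.
\end{proof}

Let $(\theta_i)$ be a maximal $1$-separated family in $M$. It has at most $C\beta^d$ elements. Put $\rho_{il}=\rho(\theta_i,\theta_l)$. Let $B_i$ and $B_i^*$ be the balls of centre $\theta_i$ and radii $1$ and $4$, and let $\mu_i^*$ be $\mu$ conditioned on $B_i^*$. The $B_i$ cover the state space with bounded overlap, and
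\begin{equation}\label{net}
\mu(B_i^*)\le Ce^{2K\rho_{il}}\mu(B_l),\qquad\sum_ie^{-\rho_{il}}\le C .
\end{equation}
For a bounded Borel function $f$, let $O_i$ be its oscillation on $B_i^*$. For $r=1,2$ put
$$
\|f\|=\sum_i\mu(B_i)\sup_{B_i}|f|,\qquad\cE_r(f)=\sum_i\mu(B_i)\,O_i^r .
$$
The covering properties give $\|1\|\le C$ and
\begin{equation}\label{E0}
\mu(|f|)\le\|f\|,\qquad\cE_r(f)\le C\|f^r\|,\qquad\|f^2\|\le C\mu(f^2)+C\cE_2(f).
\end{equation}
For a Markov kernel $P$ we write $\Var_Pf=P(f^2)-(Pf)^2$.

\begin{lemma}\label{L6}
There is $\Lambda$ with $1\le\Lambda\le t^{c(U)/k+o(1)}$ such that, for all bounded Borel $f$ and all Markov kernels $P,P'$,
\begin{gather}
\|(P-P')f\|\le C|P-P'|_*\,\cE_1(f),\qquad\|\Var_Pf\|\le C|P|_*\,\cE_2(f),\label{E1}\\
\cE_2(P_jf)\le C\mu(\Var_{P_j}f)+C\delta\,\cE_2(f),\label{E2}\\
\cE_1(f)\le C\beta^d\,\|f-Rf\|,\label{E3}\\
\mu(f^2)-\mu(f)^2\le\Lambda\,\cE_2(f).\label{E4}
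\end{gather}
\end{lemma}

\begin{proof}
For nonnegative numbers $c_i$ put $c_i^\sharp=\max_le^{-(2K+1)\rho_{il}}c_l$. By~\eqref{net},
\begin{equation}\label{max}
\sum_i\mu(B_i)(c_i^\sharp)^r\le C\sum_i\mu(B_i)c_i^r .
\end{equation}
Let $z\in B_i$. Moving from $z$ to $z'$ along a minimal segment by steps of length at most $1$, we get $|f(z')-f(z)|\le Ce^{(2K+2)\rho(z,z')}O_i^\sharp$. Hence
$$
\int|f(z')-f(z)|^r\,|\Xi|(z,dz')\le C|\Xi|_*\,(O_i^\sharp)^r .
$$
Since $(P-P')f(z)$ and $\Var_Pf(z)$ do not change when $f$ is replaced by $f-f(z)$, this gives~\eqref{E1}. With Lemma~\ref{L5} it also gives
\begin{equation}\label{E5}
\|(P_jf-Rf)^2\|+\|\Var_{P_j}f-\Var_Rf\|\le C\delta\,\cE_2(f).
\end{equation}

On balls of fixed radius, $L^0$ is a uniformly elliptic operator in divergence form, uniformly in $t$. So the parabolic Harnack inequality holds~\cite{SC}: given $r$ and $0<s<s'$, nonnegative solutions of $\partial_sv=L^0v$ satisfy $v(s,\theta)\le Cv(s',\theta')$ when $\rho(\theta,\theta')\le r$. Apply it to the density of $e^{sL^0}$ with respect to $\mu_\beta$, for the pairs of times $(\frac12,1)$ and $(1,2)$. By Lemma~\ref{L5}, at time $\frac12$ half of the mass is within a bounded distance of the starting point, and at time $2$ the tails are exponentially small. We obtain, for $z\in B_i^*$,
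\begin{equation}\label{Har}
C^{-1}\mu_i^*\le R(z,\cdot)\le C\sum_le^{-(4K+4)\rho_{il}}\mu_l^* .
\end{equation}

Let $q_i$ be a median of $f$ under $\mu_i^*$, and $o_i=\mu_i^*(|f-q_i|)$. If $\rho_{il}\le3$, then $B_l\subset B_i^*\cap B_l^*$, so $|q_i-q_l|\le C(o_i+o_l)$. Chaining as above gives $\mu_l^*(|f-q_i|)\le Ce^{(2K+2)\rho_{il}}o_i^\sharp$ for all $l$. By~\eqref{Har}, $|Rf-q_i|\le Co_i^\sharp$ on $B_i^*$, and by~\eqref{max},
\begin{equation}\label{E6}
\cE_r(Rf)\le C\sum_i\mu(B_i)\,o_i^r .
\end{equation}
The lower bound in~\eqref{Har} gives $o_i^2\le C\Var_Rf$ on $B_i$. So $\cE_2(Rf)\le C\mu(\Var_Rf)$, and~\eqref{E2} follows from~\eqref{E5} and~\eqref{E0}.

To prove~\eqref{E3}, fix $i$ and let $\varphi=\sgn(f-q_i)$. By reversibility,
$$
\mu\bigl(\varphi\,(f-Rf)\bigr)=\frac12\iint\bigl(\varphi(z)-\varphi(z')\bigr)\bigl(f(z)-f(z')\bigr)\,\mu(dz)R(z,dz').
$$
The integrand is nonnegative. For each $z$ it is at least $|f(z)-q_i|$ on a set of $z'$ of $\mu_i^*$-measure at least $\frac12$. Keeping only $z\in B_i^*$ and using~\eqref{Har}, we get $\mu(B_i)o_i\le C\|f-Rf\|$. Summing over $i$ in~\eqref{E6} gives $\cE_1(Rf)\le C\beta^d\|f-Rf\|$. As $\cE_1(f-Rf)\le C\|f-Rf\|$, this proves~\eqref{E3}.

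Finally, by~\eqref{gap} the operator $R^2$ has spectral gap at least $t^{-c(U)/k-o(1)}$ in $L^2(\mu)$. Its Dirichlet form is $\mu(\Var_Rf)\le C\cE_2(f)$, which gives~\eqref{E4}.
\end{proof}

\begin{prop}\label{P2}
For large $t$ there are linear forms $\pi_j$ on bounded Borel functions such that $\pi_j(1)=1$, $\pi_jP_j=\pi_j$ and
$$
|\pi_j(f)-\mu(f)|\le C\eta\,\|f\|,\qquad|\pi_j(f)-\pi_{j-1}(f)|\le C\beta^dt^{-1}\|f\| .
$$
\end{prop}

\begin{proof}
By~\eqref{Har} some power of $R$ satisfies Doeblin's condition. So the series $Gf=\sum_{m\ge0}R^m(f-\mu(f))$ converges uniformly, and $(I-R)Gf=G(I-R)f=f-\mu(f)$. By~\eqref{E3}, $\cE_1(Gf)\le C\beta^d\|f\|$. Put $T_j=(P_j-R)G$. By~\eqref{E1} and Lemma~\ref{L5}, the operator norms for $\|\cdot\|$ satisfy $\|T_j\|\le C\eta\le\frac12$ and $\|T_j-T_{j-1}\|\le C\beta^d/t$. Hence $\pi_j=\mu(I-T_j)^{-1}$ is well defined and satisfies both bounds. We have $\pi_j(1)=1$ because $T_j1=0$. Since $I-P_j=(I-T_j)(I-R)$, we also have $\pi_j(I-P_j)=\mu(I-R)=0$.
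\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $f_0$ be a Borel function of $\theta$ with values in $[0,1]$. Put $f_j=P_jf_{j-1}$ and
$$
a_j=\pi_j(f_j),\qquad g_j=f_j-a_j,\qquad V_j=\pi_j(g_j^2),\qquad e_j=\cE_2(f_j).
$$
By the Markov property, $m_t(f_0)$ is an average of values of $f_J$. Since $a_j=\pi_j(f_{j-1})$, Proposition~\ref{P2} gives
\begin{equation}\label{mean}
|a_J-\mu(f_0)|\le C\eta+CJ\beta^d/t\le C\eta .
\end{equation}
It remains to show that $g_J$ is uniformly small.

As $\pi_j(g_j)=0$, we have $\mu(g_j)^2\le C\eta^2\|g_j\|^2\le C\eta^2\|g_j^2\|$. With~\eqref{E0} and~\eqref{E4}, this yields for large $t$
\begin{equation}\label{Poinc}
\|g_j^2\|\le C\Lambda e_j .
\end{equation}
The invariance of $\pi_j$ gives the identity
$$
V_j=\pi_j(g_{j-1}^2)-(a_j-a_{j-1})^2-\pi_j(\Var_{P_j}f_{j-1}).
$$
By Proposition~\ref{P2} and~\eqref{Poinc}, the first term is at most $V_{j-1}+C\beta^d\Lambda t^{-1}e_{j-1}$. By Proposition~\ref{P2}, \eqref{E1} and~\eqref{E2}, there is a constant $c>0$ such that
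$$
\pi_j(\Var_{P_j}f_{j-1})\ge2c\,e_j-C\eta\,e_{j-1}.
$$
Both $\eta$ and $\beta^d\Lambda/t$ tend to $0$. So for large $t$ the quantities $I_j=V_j+c\,e_j$ satisfy $I_j\le I_{j-1}-c\,e_j$. By~\eqref{E0} and Proposition~\ref{P2} we have $C^{-1}\|g_j^2\|\le I_j\le C\|g_j^2\|$. Using~\eqref{Poinc} again, we get $(1+1/(C\Lambda))I_j\le I_{j-1}$, and therefore
$$
\|g_J^2\|\le Ce^{-J/(C\Lambda)} .
$$
Since $a>c(U)/k$, the ratio $J/\Lambda$ grows like a positive power of $t$. On the other hand $\mu(B_i)\ge t^{-C}$ for all $i$. So $\sup|g_J|\le1/t$ for large $t$. Together with~\eqref{mean}, this gives $|m_t(f_0)-\mu_\beta(f_0)|\le C\eta$.
\end{proof}

\section{Application to $p$-means in compact manifolds}

Let $p\ge1$ and $\kappa=\rho^p$, so that $U=H_{p,\nu}$. We take $b(\theta,y)=p\,\rho^{p-1}(\theta,y)\,n$, where $n$ is the initial velocity of a measurably chosen minimal segment from $\theta$ to $y$, and $b(y,y)=0$.

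\begin{cor}\label{C2}
Let $M$ be compact, $\nu$ any probability measure on $M$, and $\beta_t,\lambda_t$ as in Theorem~\ref{T4}. For both processes, every initial law and every neighbourhood $\mathcal N$ of $Q_{p,\nu}$,
$$
\lim_{t\to\infty}\PP[\Theta_t\in\mathcal N]=1 .
$$
\end{cor}

\begin{proof}
Since $U$ is continuous, $\mu_\beta(\mathcal N)\to1$ as $\beta\to\infty$. Apply Theorem~\ref{T4}.
\end{proof}

\begin{remark}
Conjecture~1.1 of~\cite{AM3} asserts this convergence for the process~\eqref{LJ} when $\nu$ has a H\"older density, with $\lambda_t=(1+t)^{1/a_p}$ for some $a_p>0$. The inverse temperature in that paper is our $2\beta_t$, and the cooling condition expected there is $k>c(U)$. So the conjecture holds with the expected constant, for every $a_p>0$ and with no assumption on $\nu$.
\end{remark}

\begin{remark}
An intensity of order $\ln t$ is not enough in general. Take the process~\eqref{LC} on the unit circle, with $p=2$, $\lambda_t\le\beta_t$ for large $t$, and $Y_0$ of law $\nu$. For fixed $L$, the event that $Y$ is not resampled during $[t-L/\beta_t,t]$ has probability at least $e^{-L}$ and is independent of $Y_t$. Given this event and $Y_t$, It\^o's formula bounds the expectation of $\rho^2(\Theta_t,Y_t)$ by $\pi^2e^{-4L}+o(1)$. Taking $L$ large, we see that the conclusion of Corollary~\ref{C2} fails unless $\nu$ is carried by $Q_{2,\nu}$.
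\end{remark}

\end{document}
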